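\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Om}{\Omega_\alpha}
\newcommand{\Pa}{\PP^{k_\alpha-1}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A short proof of the characterization of minimum weight codewords of Schubert codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghorpade and Singh conjectured that the minimum weight codewords of a Schubert code are exactly the Schubert decomposable ones. Datta, Dutta and Johnsen proved this for large $q$, and Khaneja and Singh for all $q$. We give a short, self-contained proof over every finite field, which yields the minimum distance at the same time. It rests on one observation: deleting from a linear combination of maximal minors all the terms that miss a given column cannot increase its weight.
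\end{abstract}

\maketitle

\section{Introduction}

A linear code over the finite field $\Fq$ is a subspace of $\Fq^n$. The weight of a codeword is the number of its nonzero entries, and the least weight of a nonzero codeword is the minimum distance of the code. A finite set of points spanning a projective space defines a code by evaluation of linear forms. The minimum weight codewords of this code correspond to the hyperplanes containing the largest number of the points.

Ghorpade and Lachaud \cite{GL} applied this construction to the Schubert subvariety $\Om$ of a Grassmannian indexed by $\alpha=(\alpha_1,\dots,\alpha_\ell)$. They showed that the resulting \emph{Schubert code} has minimum distance at most $q^{\delta(\alpha)}$, where $\delta(\alpha)=\sum_j(\alpha_j-j)$, and conjectured equality. For the Grassmannian itself, Nogin \cite{N} had found both the minimum distance and the codewords attaining it. The conjecture was proved for $\ell=2$ by Chen \cite{C} and by Guerra and Vincenti \cite{GV}, and in general by Xiang \cite{X}. Ghorpade and Singh \cite{GS} gave a second proof. They further conjectured that the minimum weight codewords come precisely from the Schubert decomposable hyperplanes (Definition \ref{def:sd}). Two proofs of this statement have since appeared.
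\begin{enumerate}
\item Datta, Dutta and Johnsen \cite{DDJ} proved it for $q>2^{1/(\ell-1)}/(2^{1/(\ell-1)}-1)$. They use induction on the dimension $m$ of the ambient vector space, a double count over Schubert subvarieties, and estimates for $|\Om|$.
\item Khaneja and Singh \cite[Section 3]{KS} proved it for all $q$. They use induction on $m+\ell$, building on Xiang's counting lemmas and on the analysis of equality in \cite[Theorem 3.6]{GS}.
\end{enumerate}
Both proofs show that a minimum weight codeword is decomposable, and rely on \cite[Theorems 5.3 and 5.5]{GS} for the rest of the characterization.

In this note we prove the minimum distance formula and the characterization together, for all $q$, without using any of these results. A codeword is a linear combination $F$ of the maximal minors $X_\beta$ of an $\ell\times m$ matrix. After a change of basis, $X_\alpha$ occurs in $F$. We then delete terms of $F$, one column at a time, until only $X_\alpha$ is left. No step increases the weight. If $F$ has a second term, an explicit matrix with entries $0$ and $1$ shows that some step decreases it.

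Fixing all variables but one is the familiar way to count zeros of a multilinear polynomial. For combinations of minors, specializing a row or a column and removing submaximal minors by an automorphism are techniques of Beelen, Ghorpade and H{\o}holdt \cite{BGH}, and our Lemmas \ref{lem:column} and \ref{lem:normal} are in their spirit. Splitting $F$ according to the occurrence of the last index also appears in \cite{DDJ} and \cite{KS}. What we add is the comparison of weights in Lemma \ref{lem:column}, for an arbitrary form and an arbitrary column, and its use to settle the case of equality.

Section 2 fixes the notation and restates Schubert decomposability in coordinates. Section 3 contains the comparison of weights and the choice of basis. The main result, Theorem \ref{main}, is proved in Section 4.

\section{Preliminaries}

Throughout, $q$ is any prime power and $1\le\ell<m$. The material of this section is standard, and we include the short proofs.

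\subsection{Grassmannian and Pl\"ucker coordinates}
Let $V_m$ be a vector space over $\Fq$ with ordered basis $\B=\{v_1,\dots,v_m\}$, and let $V_i$ be the span of $v_1,\dots,v_i$, with $V_0=0$. The Grassmannian $G(\ell,V_m)$ of $\ell$-dimensional subspaces is embedded in $\PP(\bigwedge^\ell V_m)$ by sending a subspace with basis $w_1,\dots,w_\ell$ to $[w_1\wedge\dots\wedge w_\ell]$.

Let $I(\ell,m)$ be the set of $\ell$-element subsets $\beta=\{\beta_1<\dots<\beta_\ell\}$ of $\{1,\dots,m\}$. The Pl\"ucker coordinates $X_\beta$ form the basis dual to the elements $v_\beta=v_{\beta_1}\wedge\dots\wedge v_{\beta_\ell}$. Thus a linear form $F$ on $\bigwedge^\ell V_m$ can be written as
\[
F=\sum_{\beta}c_\beta X_\beta,\qquad c_\beta=F(v_\beta).
\]
We identify the rows of an $\ell\times m$ matrix $M$ with vectors $w_1,\dots,w_\ell$ by means of $\B$, and put $F(M)=F(w_1\wedge\dots\wedge w_\ell)$. Then $X_\beta(M)$ is the minor of $M$ on the columns $\beta$.

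\subsection{Schubert subvarieties of $G(\ell,V_m)$}
Fix $\alpha\in I(\ell,m)$. Write $\beta\le\alpha$ if $\beta_j\le\alpha_j$ for all $j$, and let $\Delta(\alpha)=\{\gamma:\gamma\not\le\alpha\}$. Replacing an element of $\alpha$ by a larger number outside $\alpha$ gives a member of $\Delta(\alpha)$. Replacing elements by smaller numbers gives a set $\beta\le\alpha$. The Schubert variety is
\[
\Om=\Om(\ell,V_m,\B)=\{L\in G(\ell,V_m):\dim(L\cap V_{\alpha_j})\ge j\ \text{ for } j=1,\dots,\ell\}.
\]
Equivalently, $L\in\Om$ if and only if $L$ has a basis $w_1,\dots,w_\ell$ with $w_j\in V_{\alpha_j}$. If $M$ is an $\ell\times m$ matrix with row space $L\in G(\ell,V_m)$, then
\begin{equation}\label{eq:minors}
L\in\Om\iff X_\gamma(M)=0\ \text{ for all }\gamma\in\Delta(\alpha).
\end{equation}
Indeed, $\dim(L\cap V_{\alpha_j})<j$ means that the columns to the right of column $\alpha_j$ have rank greater than $\ell-j$. This happens exactly when $X_\gamma(M)\ne0$ for some $\gamma$ with $\gamma_j>\alpha_j$.

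Let $\Pa$ be the projective subspace defined by $X_\gamma=0$ for all $\gamma\in\Delta(\alpha)$. It contains $\Om$ and is spanned by the points $[v_\beta]\in\Om$ with $\beta\le\alpha$. Hence it is the linear span of $\Om$.

Let $b_1<\dots<b_{u+1}=\alpha_\ell$ be the elements $b\in\alpha$ with $b+1\notin\alpha$. Write $b_i=\alpha_{p_i}$ and $b_0=p_0=0$. We call the sets
\[
S_i=\{b_{i-1}+1,\dots,b_i\},\qquad 1\le i\le u+1,
\]
the \emph{segments}. An ordered basis of $V_m$ is \emph{adapted} if its first $b_i$ vectors span $V_{b_i}$ for every $i$. When $\alpha_{j+1}=\alpha_j+1$, the $j$-th condition defining $\Om$ follows from the next one. So $\Om$ depends only on the subspaces $V_{b_i}$. All adapted bases therefore give the same $\Om$ and the same $\Pa$, and any of them may take the place of $\B$.

\subsection{Hyperplanes and Schubert decomposability}
An element $z\in\bigwedge^{m-\ell}V_m$ defines the linear form $\xi\mapsto z\wedge\xi$ on $\bigwedge^\ell V_m$, with values in $\bigwedge^mV_m\cong\Fq$. It is \emph{decomposable} if it is the wedge product of $m-\ell$ independent vectors, whose span is then denoted by $\V(z)$.

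\begin{definition}[{\cite[Definition 2.1]{GS}}]\label{def:sd}
A decomposable $z\in\bigwedge^{m-\ell}V_m$ is \emph{Schubert decomposable} if
\begin{equation}\label{eq:sd}
\dim(\V(z)\cap V_{b_i})=b_i-p_i
\end{equation}
for $i=1,\dots,u$. A hyperplane of $\Pa$ is \emph{Schubert decomposable} if it is the zero set in $\Pa$ of the linear form defined by such a $z$.
\end{definition}

\begin{lemma}\label{lem:sd}
A hyperplane $\Pi_\alpha$ of $\Pa$ is Schubert decomposable if and only if it has the equation $X_\alpha=0$ with respect to some adapted basis.
\end{lemma}

\begin{proof}
For any basis, $z=\bigwedge_{n\notin\alpha}v_n$ defines a nonzero multiple of $X_\alpha$. If the basis is adapted, this $z$ satisfies \eqref{eq:sd}, because exactly $b_i-p_i$ indices $n\le b_i$ lie outside $\alpha$.

Conversely, let $\Pi_\alpha$ be defined by a Schubert decomposable $z$, and put $K=\V(z)$. Some $L\in\Om$ lies outside $\Pi_\alpha$ and is therefore complementary to $K$. Hence $K+V_{\alpha_\ell}=V_m$, and \eqref{eq:sd} holds for $i=u+1$ as well. It follows that the image of $K\cap V_{b_i}$ in $V_{b_i}/V_{b_{i-1}}$ has dimension $|S_i\setminus\alpha|$ for each $i$. So we can choose vectors $v_n\in V_{b_i}$, $n\in S_i$, which form a basis modulo $V_{b_{i-1}}$ and lie in $K$ for $n\notin\alpha$. Complete them to a basis of $V_m$ with vectors of $K$. This basis is adapted, and $z$ is a multiple of $\bigwedge_{n\notin\alpha}v_n$.
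\end{proof}

\section{Schubert varieties over finite fields: a comparison of weights and a choice of basis}

For a linear form $F$, let $\wt(F)$ be the number of points of $\Om$ at which $F$ does not vanish. This is the weight of the codeword given by $F$. If $F$ defines the hyperplane $\Pi_\alpha$ of $\Pa$, then $|\Pi_\alpha\cap\Om|=|\Om|-\wt(F)$.

\subsection{Weights of linear forms}
We first recall the count behind the upper bound of \cite{GL}.

\begin{lemma}\label{lem:cell}
With respect to any adapted basis, $\wt(X_\alpha)=q^{\delta(\alpha)}$.
\end{lemma}

\begin{proof}
A subspace $L$ with $X_\alpha(L)\ne0$ is the row space of a unique matrix having the identity in the columns $\alpha$. For $n\notin\alpha$, the $(j,n)$ entry of this matrix is, up to sign, its minor on the columns $(\alpha\setminus\{\alpha_j\})\cup\{n\}$. By \eqref{eq:minors}, if $L\in\Om$ then this entry is zero for $n>\alpha_j$, so row $j$ lies in $V_{\alpha_j}$. Conversely, if row $j$ lies in $V_{\alpha_j}$ for every $j$, then $L\in\Om$. This leaves $\alpha_j-j$ free entries in row $j$.
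\end{proof}

Let $\Z$ be the set of all $\ell\times m$ matrices $M$ over $\Fq$ with $X_\gamma(M)=0$ for every $\gamma\in\Delta(\alpha)$. Every form $F$ vanishes on matrices of rank less than $\ell$, so \eqref{eq:minors} gives
\begin{equation}\label{eq:count}
|\{M\in\Z:F(M)\ne0\}|=|\mathrm{GL}_\ell(\Fq)|\cdot\wt(F).
\end{equation}
For $F=\sum c_\beta X_\beta$ and $T\subseteq\{1,\dots,m\}$, put
\[
F_{[T]}=\sum_{\beta\supseteq T}c_\beta X_\beta ,
\]
and write $F_{[a]}$ when $T=\{a\}$. The \emph{$a$-fibre} of $M\in\Z$ is the set of matrices in $\Z$ that agree with $M$ outside column $a$.

\begin{lemma}\label{lem:column}
Let $F$ be a linear form.
\begin{enumerate}
\item[(a)] $\wt(F)\ge\wt(F_{[T]})$ for every $T$.
\item[(b)] If there is $M\in\Z$ such that $F(M)\ne0$ and $F_{[a]}$ vanishes on the $a$-fibre of $M$, then $\wt(F)>\wt(F_{[a]})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix all columns except the $a$-th, and call that column $y$. Each maximal minor is either independent of $y$ or homogeneous linear in $y$. Hence on a given $a$-fibre, $y$ runs through a linear subspace $U$ of $\Fq^\ell$, and
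\[
F=c+\lambda(y),\qquad F_{[a]}=\lambda(y),
\]
with $c$ constant and $\lambda$ linear. If $\lambda|_U\ne0$, then $F$ and $F_{[a]}$ are each nonzero at exactly $(1-1/q)|U|$ points of the fibre. If $\lambda|_U=0$, then $F_{[a]}$ is nonzero at no point of it. Summing over the $a$-fibres, which partition $\Z$, and using \eqref{eq:count}, we get $\wt(F)\ge\wt(F_{[a]})$. The inequality is strict under the hypothesis of (b). Applying it for each $a\in T$ in turn gives (a).
\end{proof}

\subsection{A choice of basis}

\begin{lemma}\label{lem:normal}
Suppose $F$ does not vanish identically on $\Om$. Then there is an adapted basis in which the coefficients of $F$ satisfy
\begin{enumerate}
\item[(a)] $c_\alpha\ne0$;
\item[(b)] $c_\beta=0$ whenever $\beta=(\alpha\setminus\{a\})\cup\{n\}$, where $a\in\alpha$ and $n\notin\alpha$ lie in the same segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_j\in V_{\alpha_j}$ with $F(w_1\wedge\dots\wedge w_\ell)\ne0$. If $w_j\in V_{\alpha_j-1}$, then by linearity this value stays nonzero when $w_j$ is replaced by a suitable one of $v_{\alpha_j}$ and $v_{\alpha_j}+w_j$. So we may assume that $w_j\notin V_{\alpha_j-1}$ for all $j$. Replacing each $v_{\alpha_j}$ by $w_j$ gives an adapted basis satisfying (a).

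Let $\varphi_j(v)=c_\alpha^{-1}F(w_1\wedge\dots\wedge v\wedge\dots\wedge w_\ell)$, with $v$ in the $j$-th place. Then $\varphi_j(w_j)=1$, and $\varphi_j(w_k)=0$ for $k\ne j$. For each segment $S_i$ and each $n\in S_i\setminus\alpha$, replace $v_n$ by
\[
v_n-\sum_{j\,:\,\alpha_j\in S_i}\varphi_j(v_n)\,w_j .
\]
The new basis is adapted and $c_\alpha$ is unchanged. Moreover, now $\varphi_j(v_n)=0$ whenever $\alpha_j$ and $n\notin\alpha$ lie in the same segment. This is (b), since the coefficient indexed by $(\alpha\setminus\{\alpha_j\})\cup\{n\}$ is $\pm c_\alpha\varphi_j(v_n)$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $q$ be any prime power, $1\le\ell<m$ and $\alpha\in I(\ell,m)$. Every hyperplane $\Pi_\alpha$ of $\Pa$ satisfies
\[
|\Pi_\alpha\cap\Om(\ell,V_m,\B)|\le|\Om(\ell,V_m,\B)|-q^{\delta(\alpha)},
\]
with equality if and only if $\Pi_\alpha$ is Schubert decomposable.
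\end{theorem}

\begin{proof}
Schubert decomposable hyperplanes give equality, by Lemmas \ref{lem:sd} and \ref{lem:cell}. It remains to show that $\wt(F)>q^{\delta(\alpha)}$ whenever $F$ defines a hyperplane $\Pi_\alpha$ that is not Schubert decomposable.

Since $\Om$ spans $\Pa$, we may work in the basis given by Lemma \ref{lem:normal}. We discard the terms of $F$ indexed by $\Delta(\alpha)$, as they vanish on $\Pa$. By Lemma \ref{lem:sd}, $F$ is not a multiple of $X_\alpha$. Among the $\beta\ne\alpha$ with $c_\beta\ne0$, choose one for which $|\alpha\cap\beta|$ is largest. Note that $\beta\le\alpha$. Pick $a\in\alpha\setminus\beta$ and put $G=F_{[\alpha\cap\beta]}$. The choice of $\beta$ gives $G_{[a]}=c_\alpha X_\alpha$. By Lemmas \ref{lem:column}(a) and \ref{lem:cell},
\[
\wt(F)\ge\wt(G)\ge\wt(G_{[a]})=q^{\delta(\alpha)}.
\]
By Lemma \ref{lem:column}(b), the second inequality is strict if we can find $M\in\Z$ such that $G(M)\ne0$ and $X_\alpha$ vanishes on the $a$-fibre of $M$. Let $E$ be the matrix with the identity in the columns $\beta$ and zeros elsewhere.

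\smallskip
\noindent\textbf{Case 1:} $|\alpha\setminus\beta|\ge2$. Take $M=E$. Its only nonzero maximal minor is $X_\beta(M)=1$, so $M\in\Z$ and $G(M)=c_\beta\ne0$. Every matrix in the $a$-fibre of $M$ has a zero column indexed by an element of $\alpha\setminus\beta$ other than $a$. Hence $X_\alpha$ vanishes on this fibre.

\smallskip
\noindent\textbf{Case 2:} $\beta=(\alpha\setminus\{a\})\cup\{n\}$ with $n\notin\alpha$. Here $n<a$ because $\beta\le\alpha$, and $n$ and $a$ lie in different segments by Lemma \ref{lem:normal}(b). Let $b$ be the last element of the segment containing $n$. Since $b\in\alpha$ and $b+1\notin\alpha$, we have
\[
n<b<b+1<a .
\]
Let $M$ be obtained from $E$ by copying column $b$ into column $b+1$. Its nonzero maximal minors are $X_\beta$ and $X_{\beta'}$, where $\beta'=(\beta\setminus\{b\})\cup\{b+1\}$. The set $\beta'$ arises from $\alpha$ by lowering $b$ to $n$ and $a$ to $b+1$. So $\beta'\le\alpha$, and $M\in\Z$. The minor $X_{\beta'}$ does not occur in $G$, because $\beta'$ omits $b\in\alpha\cap\beta$. Thus $G(M)=c_\beta\ne0$.

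On the $a$-fibre of $M$ the columns $b$ and $b+1$ are equal. There $X_\alpha$ coincides with $X_\gamma$ for $\gamma=(\alpha\setminus\{b\})\cup\{b+1\}$, and $X_\gamma$ vanishes on $\Z$ because $\gamma\in\Delta(\alpha)$.

\smallskip
In both cases $\wt(F)>q^{\delta(\alpha)}$, as required.
\end{proof}

We end with a remark on the scope of the method.

\begin{remark}
The proof of Lemma \ref{lem:column} remains valid when $\Delta(\alpha)$ is replaced by any subset of $I(\ell,m)$. Taking $T=\beta$, we see that on any section of $G(\ell,V_m)$ by coordinate hyperplanes, such as a Richardson variety, $\wt(F)\ge\wt(X_\beta)$ for every $X_\beta$ occurring in $F$. The minimum distance of the associated code is therefore always attained by a single Pl\"ucker coordinate.
\end{remark}

\end{document}
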